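\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\conv{\operatorname{conv}}

\begin{document}

\title{A short disproof of the Hirsch conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Santos disproved the Hirsch conjecture with a polytope of dimension $43$ that has $86$ facets and diameter at least $44$. We give a self-contained proof, about two pages long, that such a polytope exists. It consists of one perturbation, one counting argument and a table with three rows.

In a last section, which that proof does not need, the same method gives by hand a counterexample of dimension $18$ with $36$ facets.
\end{abstract}

\section{Introduction}

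The \emph{diameter} of a polytope is the diameter of the graph formed by its vertices and edges. In 1957, with the simplex method in mind, Hirsch proposed the following bound (see~\cite{Dantzig}):
\begin{quote}
Every $d$-dimensional polytope with $n$ facets has diameter at most $n-d$.
\end{quote}
A polytope that violates the bound is called \emph{non-Hirsch}. The main theorem of Santos~\cite{Santos} is that there is one of dimension $43$ with $86$ facets. This paper gives a simpler proof of it (Corollary~\ref{coro:main}), which assumes only linear algebra and the description of the faces of a polytope by tight inequalities.

\subsection*{Brief history of the counterexamples}

Klee and Walkup~\cite{KW} refuted the bound for unbounded polyhedra. They also reduced the conjecture for polytopes to the case $n=2d$, known as the \emph{$d$-step conjecture}.

Santos' proof has two parts. The first, his strong $d$-step theorem, turns a prismatoid whose width exceeds its dimension into a non-Hirsch polytope. It is an induction in which each step suspends and perturbs the prismatoid and follows the effect on its face lattice. The second part is a $5$-prismatoid with $48$ vertices and width six. Its width is found either from the adjacencies among its $322$ facets, or by passing to a Minkowski sum and then to a transversal pair of geodesic maps on the $3$-sphere.

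Matschke, Santos and Weibel~\cite{MSW} kept these reductions and found prismatoids that are smaller and easier to check, reaching dimension $20$. A computer search by \'Swirszcz et al.~\cite{Hopper} reached dimension $19$, and Davies et al.~\cite{Drums} built $5$-prismatoids of width linear in their number of vertices. According to Chen and Wiebe~\cite{CW}, OpenAI has recently announced polytopes of superpolynomial diameter. We know that work only through their description, which is asymptotic and does not by itself give a counterexample of a prescribed size.

\subsection*{Our proof}

We call a finite set $F$ of linear forms on $\R^m$ a \emph{family} if the polyhedron $\{x: f(x)\le 1 \text{ for all } f\in F\}$ is bounded. Equivalently, at every $x\ne0$ the forms of $F$ take both positive and negative values. A family has at least $m+1$ members.

\begin{definition}
A form $f\in F$ is \emph{active} at a point $x\neq0$ if $f(x)\ge f'(x)$ for all $f'\in F$. A \emph{corner} of $F$ is a non-zero point at which at least $m$ forms of $F$ are active.

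Two families $F$ and $G$ on $\R^m$ are \emph{separated} if there are no $f\in F$ and $g\in G$ that are active together at a corner of $F$ and also active together at a corner of $G$. (Each form is compared only with those of its own family.)
\end{definition}

Our first ingredient, proved in Section~\ref{sec:dstep}, goes from this condition directly to the final polytope.

\begin{theorem}
\label{thm:criterion}
Let $F$ and $G$ be separated families on $\R^m$, where $m\ge2$, and let $d=|F|+|G|-m-1$. Then there is a simple $d$-polytope with $2d$ facets and diameter at least $d+1$.
\end{theorem}

The idea is that the $d$-step conjecture can be stated as a \emph{closed} condition on $2d$ vectors. If it were true, it would therefore hold also for very degenerate configurations, such as those in which one vector is repeated many times. In these it can be refuted by counting, and we never have to find out what a perturbation does to a face lattice.

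The second ingredient is proved in Section~\ref{sec:example}.

\begin{theorem}
\label{thm:example}
Consider the following forms on $\R^4$, with indices modulo $4$:
\[
\pm5x_i,\qquad \pm4x_i\pm x_{i-1},\qquad \pm3x_i\pm3x_{i+2}.
\]
The sixteen with $i$ odd and the sixteen with $i$ even are separated families.
\end{theorem}

Together these give a non-Hirsch polytope of dimension $32-5=27$ with $54$ facets. Taking the product with a segment adds one to the dimension, two to the number of facets and one to the diameter. Hence:

\begin{corollary}
\label{coro:main}
For every $d\ge27$ there is a $d$-polytope with $2d$ facets and diameter at least $d+1$. In particular, some $43$-polytope with $86$ facets has diameter at least $44$.
\end{corollary}

With a less symmetric example, Section~\ref{sec:small} goes below the smallest dimension that we know to have been reached before:

\begin{theorem}
\label{thm:small}
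Some $18$-polytope with $36$ facets has diameter at least $19$.
\end{theorem}

\subsection*{Discussion}

Several of the ideas we use come from earlier work.
\begin{enumerate}
\item Reading the $d$-step conjecture as an exchange of vertices between two simplices is a classical use of Gale duality; see~\cite{KK} and, for recent work, \cite{BKMN}. In this language, repeating a vector is the wedge operation of~\cite{KW}. Combining wedges with perturbation is Santos' idea.
\item Separation is essentially the condition on vertices and cells in Santos' second proof~\cite[Section~5]{Santos}. In~\cite{MSW} it appears as the absence of $2$-cycles in an incidence pattern.
\item The forms in Theorem~\ref{thm:example} are a more symmetric variant of the $28$- and $32$-vertex examples of~\cite{MSW}. They use the same octagon, and the same cyclic pattern of length four, which goes back to~\cite{Santos}. The $25$-vertex example of~\cite{MSW} already has rings of eight facets around two complementary planes and very different scales, as our Section~\ref{sec:small} does.
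\end{enumerate}

The simplification comes from doing all the combinatorics in the degenerate configuration, before perturbing. This removes the pushing lemma and the induction in the strong $d$-step theorem. Since no width has to be computed, it also removes prismatoids, Minkowski sums, geodesic maps and transversality. We bypass the strong $d$-step theorem and do not reprove it; for prismatoids of larger width it says more than Theorem~\ref{thm:criterion}. The product and glueing constructions of~\cite[Section~6]{Santos} start from an arbitrary non-Hirsch polytope, so they apply to ours.

\section{A $d$-step theorem for separated families}
\label{sec:dstep}

\subsection{The $d$-step property is closed}

\begin{definition}
A \emph{balanced pair} of size $d$ consists of two lists $a_1,\dots,a_d$ and $b_1,\dots,b_d$ of vectors in $\R^{d-1}$, each with sum zero. Repetitions are allowed. The pair has the \emph{$d$-step property} if each list can be renumbered so that
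\begin{equation}
\label{eq:exchange}
0\in\conv\{b_1,\dots,b_k,a_{k+1},\dots,a_d\}\qquad\text{for } k=0,\dots,d.
\end{equation}
\end{definition}

\begin{lemma}
\label{lemma:closed}
If some balanced pair of size $d\ge2$ lacks the $d$-step property, then there is a simple $d$-polytope with $2d$ facets and diameter at least $d+1$.
\end{lemma}

\begin{proof}
The balanced pairs form a vector space. Those with the $d$-step property form a closed subset, because there are finitely many numberings and the coefficients of a convex combination range over a compact set. Any $d-1$ of the $2d$ vectors omit a member of each list, so they can be prescribed freely and their determinant is a non-zero polynomial on this space. After a small perturbation we may thus assume that our pair lacks the property and that every $d-1$ of its vectors are linearly independent. Let
\[
P=\Big\{(\lambda,\mu)\in\R^d_{\ge0}\times\R^d_{\ge0}:\ \sum_i(\lambda_ia_i+\mu_ib_i)=0,\quad \sum_i(\lambda_i+\mu_i)=1\Big\}.
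\]
Up to scale, the only linear dependence among the $a_i$ is $\sum a_i=0$. So the $d$ equations are independent, and $u=(\frac1d,\dots,\frac1d,0,\dots,0)$ is the only point of $P$ with $\mu=0$. Hence $u$ is a vertex, and so is $v=(0,\dots,0,\frac1d,\dots,\frac1d)$. Their midpoint has all coordinates positive, so $P$ is a polytope of dimension $d$.

By general position, every point of $P$ has at least $d$ non-zero coordinates. Since there are $d$ equations, a vertex has at most $d$ and the midpoint of an edge at most $d+1$. Thus exactly $d$ inequalities are tight at each vertex. It follows that $P$ is simple and has $2d$ facets, $d$ through $u$ and $d$ through $v$. It also follows that the supports of adjacent vertices differ by the exchange of one element.

A path of at most $d$ edges from $u$ to $v$ would then have to exchange an $a_i$ for a $b_j$ in each of $d$ steps. Numbering the vectors in that order would give~\eqref{eq:exchange}.
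\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Let $n=|F|+|G|=d+m+1$, and let $E\subset\R^n$ be the space of all vectors
\begin{equation}
\label{eq:slack}
\big((\alpha-f(x))_{f\in F},\ (\beta-g(x))_{g\in G}\big),\qquad x\in\R^m,\quad \alpha,\beta\in\R.
\end{equation}
The forms of $F$ cannot all agree at a non-zero point, so $\dim E=m+2$ and $\R^n/E\cong\R^{d-1}$. Let $a_f$ and $b_g$ be the images of the unit vectors in this quotient. Their linear dependences are exactly the vectors~\eqref{eq:slack}. Taking $x=0$ shows that $\sum a_f=\sum b_g=0$.

Each family has at least $m+1$ members, hence at most $d$. Split one $a_f$ into equal parts, and one $b_g$ into equal parts, so that both lists get length $d$. This is a balanced pair in which each vector is labeled by a form. By Lemma~\ref{lemma:closed} it suffices to show that it lacks the $d$-step property.

Suppose that~\eqref{eq:exchange} holds. Let $F_k\subseteq F$ and $G_k\subseteq G$ consist of the forms that label \emph{none} of the vectors $b_1,\dots,b_k,a_{k+1},\dots,a_d$. As $k$ goes from $0$ to $d$, the set $F_k$ grows from $\emptyset$ to $F$ and $G_k$ shrinks from $G$ to $\emptyset$, each by at most one element per step. Since $d$ vectors carry at most $d$ labels,
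\begin{equation}
\label{eq:count}
|F_k|+|G_k|\ge n-d=m+1.
\end{equation}

If $F_k$ and $G_k$ are both non-empty, then all their forms are active at a common point $x^{(k)}\ne0$. Indeed, \eqref{eq:exchange} gives a non-zero, non-negative vector~\eqref{eq:slack} that vanishes on $F_k$ and $G_k$. That is, $f(x)\le\alpha$ on $F$ with equality on $F_k$, and $g(x)\le\beta$ on $G$ with equality on $G_k$. Here $x\ne0$, since otherwise $\alpha=\beta=0$ and the vector would be zero.

Now choose $k$ with $F_k=\{f\}$ a singleton, and $l$ with $G_l=\{g\}$ a singleton. By~\eqref{eq:count}, $G_k$ and $F_l$ have at least $m$ elements each, so $x^{(k)}$ is a corner of $G$ and $x^{(l)}$ is a corner of $F$. As $m\ge2$ we have $k<l$, and hence $f\in F_l$ and $g\in G_k$. So $f$ and $g$ are active at both corners, contrary to separation. \qed

\section{Two separated families in $\R^4$}
\label{sec:example}

We sort the forms of Theorem~\ref{thm:example} into three types:
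\[
A_i=\{\pm5x_i\},\qquad B_i=\{\pm4x_i\pm x_{i-1}\},\qquad C_i=C_{i+2}=\{\pm3x_i\pm3x_{i+2}\}.
\]
Let $F=A_1\cup A_3\cup B_1\cup B_3\cup C_1$ and $G=A_2\cup A_4\cup B_2\cup B_4\cup C_2$. Both are families, since their forms of type $B$ already bound all four coordinates. Changing signs of coordinates preserves each $A_i$, $B_i$ and $C_i$. Shifting the indices by one swaps $F$ and $G$, and shifting them by two preserves both.

\begin{lemma}
Up to positive scaling, sign changes and the shift by two, every corner of $F$ is one of the three points in Table~\ref{table:corners}.
\end{lemma}

\begin{table}[htb]
\[
\begin{array}{c|ccccc|ccccc}
(x_1,x_2,x_3,x_4)&A_1&A_3&B_1&B_3&C_1&A_2&A_4&B_2&B_4&C_2\\ \hline
(3,7,2,3)&\mathbf{15}&10&\mathbf{15}&\mathbf{15}&\mathbf{15}&\mathbf{35}&15&31&14&30\\
(3,15,0,3)&\mathbf{15}&0&\mathbf{15}&\mathbf{15}&9&\mathbf{75}&15&63&12&54\\
(0,15,0,15)&0&0&\mathbf{15}&\mathbf{15}&0&75&75&60&60&\mathbf{90}
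\end{array}
\]
\caption{The largest value of each set of forms at the corners of $F$. The maxima over $F$ (left) and over $G$ (right) are in bold}
\label{table:corners}
\end{table}

\begin{proof}
We may assume that the corner $x$ has non-negative coordinates, that $x_1\ge x_3$, and that $\max_{f\in F}f(x)=15$. The forms of types $A$ and $C$ confine $(x_1,x_3)$ to the octagon with vertices $(\pm3,\pm2)$ and $(\pm2,\pm3)$, one form for each edge. So two of them are active at a vertex of the octagon, one elsewhere on its boundary, and none in its interior.

A form of $B_1$ can be active only if $x_4=15-4x_1$, which is positive. In that case one is active if $x_1>0$, and two if $x_1=0$. The same holds for $B_3$, with $x_2=15-4x_3$. So the only way to have four active forms is that both equations hold and $(x_1,x_3)$ is $(3,2)$, $(3,0)$ or $(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
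Let $f\in F$ and $g\in G$ be active at a corner of $F$. The table shows three facts, all invariant under sign changes and the shift by two:
\begin{enumerate}
\item $g$ is not of type $B$.
\item If $g$ is of type $C$, then $f$ is of type $B$.
\item If $f\in A_i$, then $g\in A_{i+1}$.
\end{enumerate}
Suppose that $f$ and $g$ are also active at a corner of $G$. By the shift by one, the three facts then hold with $f$ and $g$ interchanged as well. By (1) neither form is of type $B$, and so by (2) neither is of type $C$. Hence $f\in A_i$ for some $i$. Applying (3) twice gives $g\in A_{i+1}$ and then $f\in A_{i+2}$, a contradiction.
\end{proof}

This completes the proof of Corollary~\ref{coro:main}.

\section{A non-Hirsch polytope of dimension $18$}
\label{sec:small}

We now write points of $\R^4$ as $(x,y)$ with $x,y\in\R^2$. Let $K$ and $L$ be $4$-polytopes with the origin in their interiors, such that $y\ne0$ at each vertex of $K$ and $x\ne0$ at each vertex of $L$. We say that a vertex $(x,y)$ of $K$ \emph{aims at} the facets of $L$ met by the ray through $(0,y)$, and that a vertex $(x,y)$ of $L$ \emph{aims at} the facets of $K$ met by the ray through $(x,0)$.

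\begin{lemma}
\label{lemma:stretch}
Suppose that $K$ and $L$ have $n$ facets in total, and that there are no vertices $r$ of $K$ and $s$ of $L$ each aiming at a facet that contains the other. Then there is a non-Hirsch polytope of dimension $n-5$ with $2n-10$ facets.
\end{lemma}

\begin{proof}
Write the facet inequalities of $K$ as $f\le1$ and those of $L$ as $g\le1$. Let $G$ consist of the forms $g$, and $F$ of the forms $f(x,y/N)$, which define $K_N=\{(x,Ny):(x,y)\in K\}$. For large $N$, a form $g$ that is active at a vertex $(x,Ny)$ of $K_N$ is also active at $(0,y)$. Likewise, if $f(x,y/N)$ is active at a vertex $(x,y)$ of $L$, then $f$ is active at $(x,0)$. So $F$ and $G$ satisfy the definition of separation, with the vertices of $K_N$ and $L$ in place of the corners.

Now multiply each form by its own generic factor close to $1$. Forms of one family that are active at a common point become linearly independent, so the corners are the positive multiples of the new vertices. Each new vertex is close to an old one, and the forms that were inactive there remain inactive. So the new families are separated, and Theorem~\ref{thm:criterion} applies.
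\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We construct $L$ with $10$ inequalities and $K$ with $13$.

\smallskip\noindent\emph{The polytope $L$.}
For a small $\varepsilon>0$ we use the affine coordinates
\[
w=(5+y_1+y_2,\ y_1-y_2),\qquad z=x+(1,1)-\varepsilon(w_1+w_2)(1,-1),
\]
and define $L$ by
\[
0\le z_i\le10-|w_i|\quad(i=1,2),\qquad |w_1+w_2|\le12,\qquad |w_1-w_2|\le11.
\]
This is a product of two triangles from which the four vertices with $z=0$ have been cut off, by pairwise disjoint cuts. Color the two facets $|w_1+w_2|=12$ red and the two facets $|w_1-w_2|=11$ blue.

At $\varepsilon=0$ the section $x=0$ of $L$ is given by $|w_i|\le9$ and the four cuts. The rays from the origin $w=(5,0)$ in the following directions leave it at these points:
\[
\begin{array}{c|ccc|ccc}
y&(1,0)&(1,-1)&(-1,0)&(0,1)&(0,-1)&(-1,1)\\ \hline
w&(8.5,\,3.5)&(5,7)&(-3.5,\,-8.5)&(8,-3)&(-3,8)&(5,-6)
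\end{array}
\]
So each of the first three rays meets only a red facet, and each of the last three only a blue one. This remains true for small $\varepsilon$ and nearby directions.

The vertices of $L$ are as follows. Those on red facets have $z=(8,0)$, $z=(0,8)$, or $z=0$ and $w_1+w_2=\pm12$. Those on blue facets have $z=(9,0)$, $z=(0,9)$, or $z=0$ and $w_1+w_2=\pm9$. The others have $z=(10,0)$, $(0,10)$ or $(10,10)$. When $z=0$, the $x$-coordinate is $q_t=(-1,-1)+\varepsilon t(1,-1)$ with $t=w_1+w_2$. Otherwise it is $z-(1,1)+O(\varepsilon)$. Hence the directions of the $x$-coordinates fall, counterclockwise, into four disjoint arcs, each shorter than a half circle:
\[
\begin{array}{ll}
(8,-1),\ (9,-1),\ (9,9),\ (-1,9),\ (-1,8)&\text{(not on red facets)},\\
(-1,7),\ q_{-12}&\text{(on red facets)},\\
q_{-9},\ q_{9}&\text{(not on red facets)},\\
q_{12},\ (7,-1)&\text{(on red facets)}.
\end{array}
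\]

\smallskip\noindent\emph{The polytope $K$.}
Fix $\varepsilon$, enlarge the four arcs slightly, and let $O$ be the octagon spanned by their endpoints on the unit circle. It has the origin in its interior. Color the chords of the second and fourth arcs red, and those of the first and third blue. Write the inequalities of the two blue edges of $O$ as $\ell_1\ge0$ and $\ell_2\ge0$, and let $\sigma=\min(\ell_1,\ell_2)$. For a small $\delta>0$, define $K$ by
\[
x\in O,\qquad y_1\le1,\qquad -y_1-y_2\le b:=\delta+\frac{\sigma(x)}{\delta},\qquad y_2\le c:=\delta^2+\frac{\sigma(x)}{\delta^2}.
\]
These are $8+1+2+2$ linear inequalities. Give the facets over the edges of $O$ the colors of those edges. The section $y=0$ of $K$ is $O$, and the last five inequalities are strict on it. Therefore:
\begin{itemize}
\item[(i)] The vertices of $L$ on red facets aim only at red facets of $K$, and all its other vertices aim only at blue ones.
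\end{itemize}

Let $(x,y)$ be a vertex of $K$. Then $y$ is a vertex of the triangle lying over $x$, so it is $(1,c)$, $(1,-1-b)$ or $(-b-c,c)$. These three points depend affinely on $x$ in each of the two polygons into which the line $\ell_1=\ell_2$ cuts $O$. So $x$ is a vertex of one of these polygons, and thus belongs to a finite set independent of $\delta$. As $\delta\to0$, the directions of the three points tend to $(1,0)$, $(1,-1)$, $(-1,0)$ if $\sigma(x)=0$, and to $(0,1)$, $(0,-1)$, $(-1,1)$ if $\sigma(x)>0$. Hence, for small $\delta$:
\begin{itemize}
\item[(ii)] The vertices of $K$ on blue facets aim only at red facets of $L$, and all its other vertices aim only at blue ones.
\end{itemize}

Suppose that vertices $r$ of $K$ and $s$ of $L$ each aim at a facet containing the other. Then both facets are colored. Their colors are equal by (i) and different by (ii), which is impossible. So Lemma~\ref{lemma:stretch} applies with $n\le23$, and the theorem follows, taking products with segments if $n<23$.
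\end{proof}

\begin{thebibliography}{9}

\bibitem{BKMN}
K.~B\'erczi, K.~Knauer, L.~P.~Montejano and B.~N\'ador,
Embracing exchange sequences and oriented matroid polyhedron diameter,
arXiv:2606.19573 (2026).

\bibitem{CW}
Y.~Chen and A.~Wiebe,
Non-realizability of 4091 topological prismatoids,
arXiv:2611.38348 (2026).

\bibitem{Dantzig}
G.~B.~Dantzig,
\emph{Linear Programming and Extensions},
Princeton University Press, 1963.

\bibitem{Drums}
A.~Davies et al.,
Drums of high width,
preprint (2025).

\bibitem{KK}
V.~Klee and P.~Kleinschmidt,
The $d$-step conjecture and its relatives,
\emph{Math. Oper. Res.} 12 (1987), 718--755.

\bibitem{KW}
V.~Klee and D.~W.~Walkup,
The $d$-step conjecture for polyhedra of dimension $d<6$,
\emph{Acta Math.} 117 (1967), 53--78.

\bibitem{MSW}
B.~Matschke, F.~Santos and C.~Weibel,
The width of five-dimensional prismatoids,
\emph{Proc. London Math. Soc.} 110 (2015), 647--672; arXiv:1202.4701.

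\bibitem{Santos}
F.~Santos,
A counterexample to the Hirsch conjecture,
\emph{Ann. of Math.} 176 (2012), 383--412; arXiv:1006.2814.

\bibitem{Hopper}
G.~\'Swirszcz, A.~Z.~Wagner, G.~Williamson et al.,
Advancing geometry with AI: multi-agent generation of polytopes,
arXiv:2502.05199 (2025).

\end{thebibliography}

\end{document}
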